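\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\theoremstyle{plain}
\newtheorem{theo}[cond]{Theorem}
\newtheorem{lem}[cond]{Lemma}
\newtheorem{cor}[cond]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[cond]{Remark}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\be}{{\bm\eta}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bz}{{\bm\zeta}}
\newcommand{\bI}{{\bm I}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bb}{{\bm b}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Win}{\mathcal{W}_n}

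\title{A short proof of the likelihood and Bernstein--von Mises theory\\ for block maxima of time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carl, Padoan and Rizzelli established the contraction rate, the asymptotic normality and the frequentist coverage of the posterior obtained by fitting the Generalized Extreme Value (GEV) model to block maxima of a stationary time series. We give a short proof of their theorem and of the likelihood theory behind it, including global uniqueness of the maximum likelihood estimator. The proof needs no quantile process and no Brownian approximation. In suitable coordinates, two tangent-line inequalities control the log-likelihood up to the moving endpoint of the support, and one coercivity bound controls it far from the true parameter. The argument covers every extreme value index above $-1/2$ and requires a weaker mixing rate than the original.
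\end{abstract}

\section{Introduction}

\subsection{Likelihood inference from block maxima}

The Block Maxima method fits a GEV distribution to the maxima of $k$ blocks of $m$ observations. Three features put it outside classical likelihood theory. The model is only approximately correct, the maxima are dependent, and the support of the density moves with the parameter.

For independent data that are exactly GEV, B\"ucher and Segers (2017) proved asymptotic normality of the Maximum Likelihood Estimator (MLE) over compact parameter sets. Zhang and Shaby (2021, 2022) proved posterior normality and global uniqueness of the MLE in that setting. For maxima of independent data, Dombry (2015) and Dombry and Ferreira (2019) treated a local MLE, and Padoan and Rizzelli (2024) treated the posterior under assumptions on the underlying density. B\"ucher and Segers (2018) allowed serial dependence in the Fr\'echet submodel, whose support is fixed.

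Carl, Padoan and Rizzelli (2025), henceforth CPR, handle all three features together. Their principal result is Theorem 4.3, on the posterior of the GEV parameters. It rests on likelihood expansions and on local and global likelihood bounds (their Theorems 3.4 and 3.5), which also give the theory of the MLE (their Corollary 3.6). The starting point is a weighted Brownian bridge approximation of the quantile process of the maxima, extending Ferreira and de Haan (2015). The proofs occupy a separate Supplement; our comparison is based on their main text.

\subsection{Purpose and main ideas}

We prove these four results in full by a direct route, which has three ingredients.

First, the only probabilistic facts needed concern sums over the blocks. On the Gumbel scale, such sums may be computed as if the maxima were independent, by factorizing a characteristic function. This replaces the quantile process, and the mixing assumption reduces to $k\alpha(l+1)\to0$, where $l$ is the gap between blocks.

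Second, we write the GEV distribution function as $\exp(-e^{-y})$ with
\[
y=\tau\int_0^x\frac{\mathrm{d}v}{1+\xi v}+\nu .
\]
The integral is convex in $\xi$ for $x>0$ and concave for $x<0$. In both tails this is the right direction for an upper bound on the log-likelihood, so a tangent line gives a quadratic majorant however close $x$ is to the endpoint (Lemma \ref{lem:tangent}). No derivative has to be estimated there.

Third, in the same coordinates a finite likelihood forces $\xi$ to be bounded, and the standardized log-likelihood is at most $C+\log\tau-c(\tau+|\nu|)$. This single inequality removes all unbounded directions of the parameter space.

Several elements are borrowed. Zhang and Shaby (2022) use the endpoint, here $-1/\xi$, as a coordinate, and $\xi$ is the analogue of the shape-to-scale ratio in Grimshaw (1993). Reverbel and Segers (2026) exploit concavity in coordinates like $(\tau,\nu)$ for Fr\'echet regression. Factorizing characteristic functions over blocks is classical; see B\"ucher and Segers (2018) for maxima. On compact sets we use the argument of Wald (1949), as Dombry (2015) does. The division into a local and a global bound follows CPR, and the step from there to the posterior is the usual Laplace argument (Lehmann and Casella, 1998, Section 6.8).

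Beyond textbook probability we use only the Volkonskii--Rozanov inequality and Drees' inequality for second-order regular variation. Both are stated where they are needed. We neither use nor reprove the quantile expansion of CPR, and we do not revisit their results on risk measures and the extremal index.

\subsection{Organization of the article}

Section \ref{sec:frame} gives the assumptions. Section \ref{sec:lik} states the likelihood results and Section \ref{sec:bayes} the theorem on the posterior. The proofs are in Appendix \ref{sec:proofs}.

\section{Statistical setting}\label{sec:frame}

Let $(X_j)_{j\ge1}$ be strictly stationary with continuous marginal distribution function $F$, and put $b(t)=F^{\leftarrow}(e^{-1/t})$. The integers $k\to\infty$, $m\to\infty$ and $l\ge0$ depend on the sample size $n$. The block maxima are
\[
M_i=\max\{X_j:\ 0<j-(i-1)(m+l)\le m\},\qquad i=1,\dots,k.
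\]
We write w.h.p.\ for ``with probability tending to one''. Expressions involving division by a shape parameter are extended to zero by continuity.

\begin{cond}[Second order]\label{cond:so}
There are $\gamma_0>-1/2$, $\rho_0\le0$, a positive function $a$, and a positive or negative function $A$ tending to zero, such that for all $x>0$
\[
\lim_{t\to\infty}\frac1{A(t)}\left\{\frac{b(tx)-b(t)}{a(t)}-\frac{x^{\gamma_0}-1}{\gamma_0}\right\}
=\mathcal H(x):=\int_1^xv^{\gamma_0-1}\int_1^vu^{\rho_0-1}\dd u\dd v .
\]
Moreover, $\sqrt kA(m)\to\lambda_0\in\R$.
\end{cond}

\begin{cond}[Serial dependence]\label{cond:mix}
There are $\varepsilon_0,\theta_0\in(0,1]$ such that:
\begin{enumerate}
\item the strong mixing coefficients $\alpha(\cdot)$ of the series $F(X_j)\ind\{F(X_j)>1-\varepsilon_0\}$ satisfy $k\alpha(l+1)\to0$;
\item $\beta_n:=\sup_{0\le u\le1}|\Prob(F(M_1)^{\theta_0m}\le u)-u|=o(1/k)$.
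\end{enumerate}
\end{cond}

\begin{rem}
Condition \ref{cond:so} is Condition 2.1 of CPR, with their standing assumption $\gamma_0>-1/2$. Condition \ref{cond:mix}(b) is their Condition 2.3(c), and $\theta_0$ is the extremal index. In place of (a) they require
\[
k^2(\log k)^4\sum_{r=1}^kr\,\alpha((r-1)(m+l)+l)\to0 .
\]
The first term of this sum already gives (a).
\end{rem}

\section{Likelihood asymptotics}\label{sec:lik}

Put
\[
\Lambda(y)=\exp(-e^{-y}),\quad \psi(y)=-y-e^{-y},\quad
T_\xi(x)=\frac{\log(1+\xi x)}{\xi},\quad h(y)=\frac{e^{\gamma_0y}-1}{\gamma_0},
\]
so that $h$ is the inverse of $T_{\gamma_0}$. The GEV log-density with parameter $\bt=(\gamma,\mu,\sigma)^\top$ is
\[
\ell_\bt(x)=-\log\sigma-\log(1+\gamma z)+\psi(T_\gamma(z)),\qquad z=(x-\mu)/\sigma,
\]
if $1+\gamma z>0$, and $-\infty$ otherwise. Fix $q\in(0,1)$ and let $\Theta_n=(-1/2,k^q)\times\R\times(0,\infty)$.

As in CPR, we standardize with $a_m=a(\theta_0m)$ and $b_m=b(\theta_0m)$:
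\[
Z_i=\frac{M_i-b_m}{a_m},\qquad L_n(\bt)=\frac1k\sum_{i=1}^k\ell_\bt(Z_i),\qquad \bt_0=(\gamma_0,0,1)^\top .
\]
The point $\bt$ corresponds to the parameter $(\gamma,b_m+a_m\mu,a_m\sigma)$ for the $M_i$. The two log-likelihoods differ by a constant, so each statement below transfers to the original scale.

Let $\bS_n$ and $\bJ_n$ be the gradient and Hessian of $L_n$, and let $\Ball_r$ be the open ball of radius $r$ around $\bt_0$. With $G$ a random variable with distribution function $\Lambda$, the Fisher information and the bias vector are
\[
\bI=-\E\,\frac{\partial^2\ell_{\bt_0}}{\partial\bt\,\partial\bt^\top}(h(G)),\qquad
\bb_0=\E\left[\frac{\partial^2\ell_{\bt_0}}{\partial x\,\partial\bt}(h(G))\,\mathcal H(e^G)\right].
\]
The vector $\bb_0$ is that of Dombry and Ferreira (2019). We abbreviate $\lambda=\lambda_0\theta_0^{\rho_0}$ and $\gamma_0^-=\max(0,-\gamma_0)$.

\begin{theo}[Expansions of the likelihood]\label{th:exp}
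Assume Conditions \ref{cond:so} and \ref{cond:mix}.
\begin{enumerate}
\item If $r_n=O(k^{-\kappa})$ for some $\kappa>\gamma_0^-$, then $\sup_{\Ball_{r_n}}\|\bJ_n+\bI\|=o_\Prob(1)$.
\item For each $c>0$, uniformly in $\bt\in\Ball_{c/\sqrt k}$,
\begin{align*}
L_n(\bt)&=L_n(\bt_0)+(\bt-\bt_0)^\top\bS_n(\bt_0)-\tfrac12(\bt-\bt_0)^\top\bI(\bt-\bt_0)+o_\Prob(1/k),\\
\bS_n(\bt)&=\bS_n(\bt_0)-\bI(\bt-\bt_0)+o_\Prob(1/\sqrt k).
\end{align*}
\item $\bz_n:=\sqrt k\,\bS_n(\bt_0)\stackrel d\to\mathcal N(\lambda\bb_0,\bI)$.
\end{enumerate}
\end{theo}

The radii in (a) are those of CPR, namely $O(k^{\delta-1/2})$ with $\delta<\min(1/2,\gamma_0+1/2)$. The second line of (b) corrects a misprinted sign in their statement.

\begin{theo}[Local and global bounds]\label{th:bounds}
Under Conditions \ref{cond:so} and \ref{cond:mix} there are $\varepsilon,c_1,c_2>0$ such that, w.h.p.,
\begin{align}
L_n(\bt)-L_n(\bt_0)&\le(\bt-\bt_0)^\top\bS_n(\bt_0)-c_1\|\bt-\bt_0\|^2&&\text{for all }\bt\in\Ball_\varepsilon,\label{eq:local}\\
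L_n(\bt)-L_n(\bt_0)&\le-c_2&&\text{for all }\bt\in\Theta_n\setminus\Ball_\varepsilon.\label{eq:global}
\end{align}
\end{theo}

\begin{cor}[The global MLE]\label{cor:mle}
Under Conditions \ref{cond:so} and \ref{cond:mix}, $L_n$ has w.h.p.\ a unique maximizer $\widehat\bt_n$ over $\Theta_n$, and $\sqrt k(\widehat\bt_n-\bt_0)\stackrel d\to\mathcal N(\lambda\bI^{-1}\bb_0,\bI^{-1})$.
\end{cor}

\section{Posterior asymptotics}\label{sec:bayes}

Let $\pi_n$ be the prior density of $\bt$ on $\Theta_n$. It may depend on the data. The posterior $\varPi_n$ has density proportional to $e^{kL_n}\pi_n$.

\begin{cond}[Prior]\label{cond:prior}
For every $\delta>0$ there is $r>0$ such that, w.h.p.,
\[
\pi_n(\bt_0)>0,\qquad
\sup_{\bt\in\Ball_r}\left|\frac{\pi_n(\bt)}{\pi_n(\bt_0)}-1\right|\le\delta,\qquad
\int_{\Theta_n}\pi_n\le e^{\delta k}\pi_n(\bt_0).
\]
\end{cond}

\begin{rem}
Condition 4.1 of CPR concerns products of three densities, which on our scale read
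\[
\pi_n(\bt)=\pi^{(n)}_{\rm sh}(\gamma)\cdot a_m\pi^{(n)}_{\rm loc}(b_m+a_m\mu)\cdot a_m\pi^{(n)}_{\rm sc}(a_m\sigma).
\]
Each factor is continuous and positive at the true value, uniformly in $n$, and the total mass is bounded, so Condition \ref{cond:prior} holds. CPR spell out the uniformity for location and scale. For the shape it is implicit, and it holds in their examples. It cannot be omitted: a normal shape prior with mean $\gamma_0$ and standard deviation $1/k$ would make the posterior of $\sqrt k(\gamma-\gamma_0)$ collapse to zero.
\end{rem}

\begin{theo}[Posterior of the GEV parameters]\label{th:post}
Assume Conditions \ref{cond:so}, \ref{cond:mix} and \ref{cond:prior}.
\begin{itemize}
\item (Contraction) There is $c>0$ such that, whenever $C_n\to\infty$ and $C_n=o(\sqrt k)$,
\[
\varPi_n\big(\|\bt-\bt_0\|>C_n/\sqrt k\big)=O_\Prob\big(e^{-cC_n^2}\big).
\]
\item (Bernstein--von Mises) With the supremum taken over Borel sets $B\subset\R^3$,
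\[
\sup_B\Big|\varPi_n\big(\sqrt k(\bt-\bt_0)\in B\big)-\mathcal N\big(B;\bI^{-1}\bz_n,\bI^{-1}\big)\Big|=o_\Prob(1).
\]
\item (Coverage) Let $\lambda_0=0$ and $\alpha\in(0,1)$. On the original scale, the equal-tailed $(1-\alpha)$-credible intervals for shape, location and scale contain $\gamma_0$, $b_m$ and $a_m$, respectively, each with probability tending to $1-\alpha$.
\end{itemize}
\end{theo}

\appendix
\section{Proofs}\label{sec:proofs}

We write $\Pk$ for the average over $i=1,\dots,k$, so that $\Pk f(Y)=k^{-1}\sum_if(Y_i)$. Constants $C$ are deterministic and may change from line to line. Fix $p\in(\gamma_0^-,1/2)$, put $K=2+|\gamma_0|+|\rho_0|$, and define the envelope
\[
w(y)=e^{py}+e^{-Ky}\ge1 .
\]
Since $\E e^{cG}<\infty$ for all $c<1$, we have $\E w(G)^2<\infty$. The notation $f=O(w)$ means $\|f\|\le Cw$ on all of $\R$.

\subsection{The maxima on the Gumbel scale}

The next lemma contains everything we need to know about the data. Put $\chi(y)=e^{-\gamma_0y}\mathcal H(e^y)$.

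\begin{lem}\label{lem:data}
There are variables $Y_i$ such that w.h.p.\ $Z_i=h(Y_i)$ for all $i$, and the following hold.
\begin{enumerate}
\item If $f=O(w^2)$ has finitely many discontinuities, then $\Pk f(Y)\to\E f(G)$ in probability.
\item If $f:\R\to\R^3$ is of class $C^2$, with $\E f(G)=0$ and $f,f',f''=O(w)$, then
\[
\sqrt k\,\Pk f(Y)\stackrel d\to\mathcal N\big(\lambda\,\E[f'(G)\chi(G)],\ \E[f(G)f(G)^\top]\big).
\]
\item W.h.p., $-2\log\log k\le Y_i\le\log k+2\log\log k$ for all $i$.
\item For each $\varrho\in(0,1)$ there is $d>0$ such that w.h.p.\ at most $k^\varrho$ indices satisfy $Y_i<\min_jY_j+d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t=\theta_0m$ and $V_i=-\log(-t\log F(M_i))$. Then $M_i=b(te^{V_i})$ almost surely, and the distribution function of $V_i$ is within $\beta_n$ of $\Lambda$. Integrating by parts,
\begin{equation}\label{eq:tv}
|\E f(V_i)-\E f(G)|\le\beta_n\,\mathrm{TV}(f),
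\end{equation}
where TV denotes total variation. Define
\[
\Win=[-\log(2\log k),\ \log(k\log k)],\qquad \bar w_n=\max_{\Win}w .
\]
Then $\Prob(G\notin\Win)=o(1/k)$, so w.h.p.\ all $V_i$ lie in $\Win$. Also $\bar w_n\log k=o(\sqrt k)$, because $p<1/2$.

The function $|A|$ is regularly varying with index $\rho_0$ (de Haan and Ferreira, 2006, Theorem B.3.1). Hence $\sqrt kA(t)\to\lambda$ and $\log k=O(\log m)$. In particular $t/\log k\to\infty$.

\emph{Step 1: reduction to independence.} The inequality of Volkonskii and Rozanov (1959) is as follows. Let $U_1,\dots,U_k$ be complex variables bounded by one, measurable with respect to successive stretches of a series that are at distance at least $j$ from each other. Then
\[
\Big|\E\prod_iU_i-\prod_i\E U_i\Big|\le16(k-1)\alpha(j).
\]
If $V_i\in\Win$, then $F(M_i)\ge k^{-2/t}$, which exceeds $1-\varepsilon_0$ for large $n$. So, for any measurable $f_n$, the variable $(f_n\ind_{\Win})(V_i)$ is a function of the $i$th block of the series in Condition \ref{cond:mix}(a). Apply the inequality to characteristic functions, with $j=l+1$. It shows that \emph{the limit law of any sum $\sum_if_n(V_i)$ may be computed as if the $V_i$ were independent}.

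\emph{Step 2: limit theorems for the $V_i$.} By Step 1, the empirical distribution function of the $V_i$ tends to $\Lambda$ in probability. By \eqref{eq:tv}, $(w^2\ind_{\Win})(V_i)$ has mean $\E w(G)^2+o(1)$, and so its variance is $O(\bar w_n^2)=o(k)$. Thus $\Pk w(V)^2\to\E w(G)^2$ in probability. Weak convergence together with convergence of this moment gives (a) for the $V_i$, by uniform integrability.

Let $f$ be as in (b) and put $f_n=f\ind_{\Win}$. The entries of $f_n$ have total variation $O(\bar w_n\log k)=o(\sqrt k)$, and those of $f_nf_n^\top$ have total variation $o(k)$. By Cauchy--Schwarz, $\|\E f_n(G)\|\le C\,\Prob(G\notin\Win)^{1/2}=o(k^{-1/2})$. So \eqref{eq:tv} shows that $f_n(V_i)$ has mean $o(k^{-1/2})$ and covariance tending to $\E[f(G)f(G)^\top]$. As $\sup\|f_n\|=o(\sqrt k)$, Lindeberg's theorem gives
\begin{equation}\label{eq:clt}
\sqrt k\,\Pk f(V)\stackrel d\to\mathcal N\big(0,\E[f(G)f(G)^\top]\big).
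\end{equation}

For $r\in(0,1)$, the number of $V_i$ below $v_r=-\log((1-r)\log k)$ has mean $k^r+o(1)$. By Step 1 it equals $k^r(1+o_\Prob(1))$. So w.h.p.\ some $V_i$ is below $v_{\varrho/4}$, and at most $k^\varrho$ of them are below $v_{\varrho/2}$. The difference $2d:=v_{\varrho/2}-v_{\varrho/4}$ is positive and does not depend on $k$. This proves (d) for the $V_i$, with gap $2d$.

\emph{Step 3: misspecification.} We use the inequality of Drees (1998), in the form of de Haan and Ferreira (2006, Theorem B.3.10). There are functions $a_0$ and $A_0$ such that, for each $\epsilon>0$,
\[
\left|\frac1{A_0(t)}\left\{\frac{b(te^y)-b(t)}{a_0(t)}-h(y)\right\}-\Psi(y)\right|\le\epsilon\,e^{(\gamma_0+\rho_0)y+p|y|}
\]
once $\min(t,te^y)$ is large enough. Here $\Psi(y)$ equals $\int_0^ye^{(\gamma_0+\rho_0)z}\dd z$ if $\rho_0<0$, equals $ye^{\gamma_0y}/\gamma_0$ if $\rho_0=0\ne\gamma_0$, and equals $y^2/2$ if $\rho_0=\gamma_0=0$.

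Put $D_t(y)=\{b(te^y)-b(t)\}/a(t)-h(y)$. Since $t/\log k\to\infty$, we get, uniformly on $\Win$,
\[
D_t(y)/A(t)=c_t\,h(y)+c_t'\{\Psi(y)+o(1)e^{\gamma_0y}w(y)\},
\]
where $c_t=(a_0/a-1)/A$ and $c_t'=a_0A_0/(aA)$ are evaluated at $t$. The left side tends pointwise to $\mathcal H(e^y)$. As $h$ and $\Psi$ are linearly independent, evaluation at two points shows that $c_t$ and $c_t'$ converge. Both $e^{-\gamma_0y}h(y)$ and $e^{-\gamma_0y}\Psi(y)$ are $O(w)$. Hence $\chi=O(w)$ and, uniformly on $\Win$,
\[
\sqrt k\,e^{-\gamma_0y}D_t(y)=\lambda\chi(y)+o(1)w(y).
\]

Now $Z_i=h(V_i)+D_t(V_i)$, while $h(y+\Delta)=h(y)+e^{\gamma_0y}h(\Delta)$ and $h'(0)=1$. So, when all $V_i$ lie in $\Win$, we can write $Z_i=h(Y_i)$ with $Y_i=V_i+\Delta_i$ and
\[
\sqrt k\,\Delta_i=\lambda\chi(V_i)+o(1)w(V_i),\qquad \max_i|\Delta_i|=O(\bar w_n/\sqrt k)=o(1).
\]
Off this event put $Y_i=V_i$. Since $w(Y_i)/w(V_i)\to1$ uniformly, (a), (c) and (d) follow from the corresponding facts for the $V_i$. Finally, Taylor's formula gives
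\[
\sqrt k\,\Pk f(Y)=\sqrt k\,\Pk f(V)+\lambda\,\Pk(f'\chi)(V)+o_\Prob(1)\,\Pk w(V)^2 ,
\]
and (b) follows from \eqref{eq:clt}.
\end{proof}

\subsection{New coordinates and the tangent inequality}

The point $0$ lies in the support of $\ell_\bt$ exactly when $\sigma-\gamma\mu>0$. For such $\bt$ define $\be=(\xi,\tau,\nu)^\top$ by
\[
\tau=\frac1{\sigma-\gamma\mu},\qquad \xi=\gamma\tau,\qquad \nu=T_\gamma(-\mu/\sigma).
\]
This is a diffeomorphism onto $\R\times(0,\infty)\times\R$, with inverse $\gamma=\xi/\tau$, $\sigma=e^{-\gamma\nu}/\tau$, $\mu=-\sigma(e^{\gamma\nu}-1)/\gamma$. It sends $\bt_0$ to $\be_0=(\gamma_0,1,0)^\top$. The support becomes $\{x:1+\xi x>0\}$. On it the distribution function is $\Lambda(y_\be(x))$, and
\begin{equation}\label{eq:ell}
\ell_\be(x)=\log\tau-\xi T_\xi(x)+\psi(y_\be(x)),\qquad y_\be(x)=\tau T_\xi(x)+\nu .
\end{equation}

Put $s(y)=\int_0^ye^{-\gamma_0z}\dd z$ and $\bar s(y)=\int_0^ys(z)\dd z$. The function $s$ is increasing, $0\le\bar s(y)\le|ys(y)|$, and
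\begin{equation}\label{eq:env}
(1+e^{-y})(1+y^2)\big(1+|s(y)|+s'(y)\big)=O(w).
\end{equation}
Substituting $v=h(z)$ in $T_\xi(x)=\int_0^x(1+\xi v)^{-1}\dd v$ gives, for $h(y)$ in the support,
\begin{equation}\label{eq:T}
T:=T_\xi(h(y))=\int_0^y\frac{\mathrm dz}{1+\delta s(z)},\qquad \delta=\xi-\gamma_0,
\end{equation}
with a positive denominator. Let dots denote derivatives in $\be$. Then
\[
\phi(y):=\dot\ell_{\be_0}(h(y))=\big(-y+\{\gamma_0-\psi'(y)\}\bar s(y),\ \ 1+y\psi'(y),\ \ \psi'(y)\big)^\top ,
\]
and $\phi,\phi',\phi''=O(w)$ by \eqref{eq:env}.

\begin{lem}\label{lem:tangent}
There are constants $C$ and $R_0$ with the following properties, where $\bu=\be-\be_0$.
\begin{enumerate}
\item If $\|\bu\|(1+|y|)(1+|s(y)|)\le1/2$, then $h(y)$ is in the support and $\|\ddot\ell_\be(h(y))\|\le Cw(y)^2$.
\item If $\|\bu\|\le1/8$ and $|y|\ge R_0$, then
\[
\ell_\be(h(y))\le\ell_{\be_0}(h(y))+\bu^\top\phi(y)+C\|\bu\|^2w(y).
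\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The denominator in \eqref{eq:T} is at least $1/2$. Hence $|\partial_\xi^jT|\le C|y||s(y)|^j$ for $j=0,1,2$, and $|T-y|\le1$. It follows that $|y_\be(h(y))-y|\le3$. Differentiating \eqref{eq:ell} twice now bounds the Hessian by $C(1+e^{-y})(1+y^2)(1+s(y)^2)$, which is $O(w^2)$.

(b) We may assume that $h(y)$ is in the support. Use $\log\tau\le\tau-1$, and bound the concave function $\psi$ by its tangent at $y$:
\begin{equation}\label{eq:tan}
\ell_\be(h(y))\le\tau-1+\psi(y)+\psi'(y)(\nu-y)+\{\tau\psi'(y)-\xi\}T .
\end{equation}
The coefficient of $T$ equals $\tau e^{-y}-(\tau+\xi)$, and $\tau+\xi>1/4$. For $|y|\ge R_0$, with $R_0$ large, its sign is therefore opposite to that of $y$. On the other hand, by \eqref{eq:T},
\[
T-\{y-\delta\bar s(y)\}=\int_0^y\frac{\delta^2s(z)^2}{1+\delta s(z)}\dd z
\]
is zero or has the sign of $y$. So \eqref{eq:tan} remains true with $y-\delta\bar s(y)$ in place of $T$. Its right side then becomes
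\[
\ell_{\be_0}(h(y))+\bu^\top\phi(y)+\delta\{\delta-(\tau-1)\psi'(y)\}\bar s(y),
\]
and the last term is at most $C\|\bu\|^2w(y)$ by \eqref{eq:env}.
\end{proof}

We also need the classical identities
\begin{equation}\label{eq:fisher}
\E\phi(G)=0,\qquad \E[\phi(G)\phi(G)^\top]=-\E\,\ddot\ell_{\be_0}(h(G)),
\end{equation}
and the fact that this matrix is positive definite. To check the identities, differentiate
\[
\int_{h(-R)}^{h(R)}e^{\ell_\be(x)}\dd x=\Lambda(y_\be(h(R)))-\Lambda(y_\be(h(-R)))
\]
once and twice at $\be_0$. The right side gives terms bounded by $C\Lambda'w^2$ at $\pm R$, which vanish as $R\to\infty$. For definiteness, note that $\Lambda'\phi$ is the derivative of $\Lambda'(y)(-\bar s(y),y,1)^\top$. This function vanishes at infinity and has linearly independent components, so the components of $\phi$ are linearly independent too.

\subsection{Proof of Theorem \ref{th:exp}}

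We first work in the coordinates $\be$, with $\bS_n$, $\bJ_n$, $\bI$ and $\bb_0$ defined accordingly. Part (c) is Lemma \ref{lem:data}(b) with $f=\phi$, together with \eqref{eq:fisher}. Lemma \ref{lem:data}(a) gives $\bJ_n(\be_0)\to-\bI$ in probability.

By Lemma \ref{lem:data}(c), w.h.p.\ $\max_i(1+|Y_i|)(1+|s(Y_i)|)\le k^{\gamma_0^-}(\log k)^C$. So Lemma \ref{lem:tangent}(a) applies to every $Y_i$ throughout the ball of radius $r_n$. For fixed $R$, the third derivatives of $\ell_\be(h(y))$ are bounded for $|y|\le R$ and $\be$ near $\be_0$. Hence, w.h.p.,
\[
\sup_{\|\be-\be_0\|\le r_n}\|\bJ_n(\be)-\bJ_n(\be_0)\|\le C_R\,r_n+C\,\Pk\big[w(Y)^2\ind\{|Y|>R\}\big].
\]
Letting $n\to\infty$ and then $R\to\infty$ proves (a), by Lemma \ref{lem:data}(a).

Let $\bm D$ be the Jacobian of $\bt\mapsto\be$ at $\bt_0$. On returning to $\bt$, the vectors $\bS_n(\be_0)$ and $\bb_0$ are multiplied by $\bm D^\top$, and $\bI$ becomes $\bm D^\top\bI\bm D$. The Hessian acquires an extra term linear in the score, and the score is uniformly $o_\Prob(1)$ on the ball. Thus (a) and (c) hold for $\bt$. Part (b) follows from (a) by Taylor's formula. \qed

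\subsection{Proof of Theorem \ref{th:bounds}}

\paragraph{The local bound.}
Fix $R\ge R_0$, and let $\bu=\be-\be_0$ be small. Use Taylor's formula for the observations with $|Y_i|\le R$, and Lemma \ref{lem:tangent}(b) for the others. Since $\ddot\ell_{\be_0}\circ h=O(w^2)$, we obtain
\begin{multline*}
L_n(\be)-L_n(\be_0)-\bu^\top\bS_n(\be_0)\\
\le\tfrac12\bu^\top\bJ_n(\be_0)\bu+\|\bu\|^2\Big(C_R\|\bu\|+C\,\Pk\big[w(Y)^2\ind\{|Y|>R\}\big]\Big),
\end{multline*}
where $C$ does not depend on $R$. Choose $R$ large and then the radius small. By Lemma \ref{lem:data}(a) and positive definiteness of $\bI$, the right side is w.h.p.\ at most $-c\|\bu\|^2$ on this fixed ball, for some $c>0$. Since $\bu=\bm D(\bt-\bt_0)+O(\|\bt-\bt_0\|^2)$ and $\bS_n(\be_0)=o_\Prob(1)$, this gives \eqref{eq:local}.

\paragraph{Reduction to a compact set.}
Both $\Prob(G<0)=1/e$ and $\Prob(G>0)$ exceed $1/3$. So there is $x_0>0$ such that, w.h.p., at least $k/3$ of the $Z_i$ are above $x_0$ and at least $k/3$ are below $-x_0$.

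Consider any $\bt\in\Theta_n$ with $L_n(\bt)>-\infty$. Its support contains $[-x_0,x_0]$, so $\be$ is defined and $|\xi|<1/x_0$. Hence $T_\xi(x_0)\ge x_0/2$ and $T_\xi(-x_0)\le-x_0/2$. Write $y_i=y_\be(Z_i)$, with positive and negative parts $y_i^\pm$. Then
\begin{equation}\label{eq:spread}
3\,\Pk y^+\ge\tau x_0/2+\nu,\qquad 3\,\Pk y^-\ge\tau x_0/2-\nu .
\end{equation}
By \eqref{eq:ell}, $L_n=\log\tau+\Xi+\Pk\psi(y)$, where
\[
\Xi=-\Pk\log(1+\xi Z)=\gamma\,\Pk(\nu-y).
\]
We claim that w.h.p., simultaneously for all such $\bt$,
\begin{equation}\label{eq:jac}
\Xi\le C+\tfrac12\,\Pk\big(y^++3y^-+e^{-y}\big).
\end{equation}
For $-1/2<\gamma\le0$ this is immediate, because $-\nu\le3\,\Pk y^-$.

For $0<\gamma<k^q$, apply Lemma \ref{lem:data}(d) with $\varrho=(1-q)/2$. For the at most $k^\varrho$ exceptional indices use $-y_i\le\log k+e^{-y_i}/k$. By \eqref{eq:spread}, their contribution to $\Xi$ is at most
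\[
k^{q+\varrho-1}(|\nu|+\log k)+k^{q-1}\Pk e^{-y}\le o(1)\big(1+\Pk|y|+\Pk e^{-y}\big).
\]
Indices with $Y_i\ge0$ contribute nothing positive, since $\xi>0$. For each remaining index, $h(Y_i-d)$ is negative and at least $\min_jZ_j$, so it lies in the support. Therefore $\xi<1/|h(Y_i-d)|$, and
\[
1+\xi Z_i>\frac{h(Y_i)-h(Y_i-d)}{|h(Y_i-d)|}=\frac{e^{\gamma_0Y_i}|h(-d)|}{|h(Y_i-d)|}\ge e^{-C(1+|Y_i|)}.
\]
These indices contribute at most $C(1+\Pk|Y|)$, which is w.h.p.\ bounded by a constant. This proves \eqref{eq:jac}.

The function $3y^--e^{-y}/2$ is bounded above on $\R$. So \eqref{eq:jac} and \eqref{eq:spread} give
\[
L_n\le C+\log\tau-\tfrac12\Pk|y|\le C+\log\tau-\tfrac16\big(|\nu|+\tau x_0/2\big).
\]
By Lemma \ref{lem:data}(a), $L_n(\be_0)$ tends in probability to the finite number $\ell^*=\E\ell_{\be_0}(h(G))$. For a large constant $B$, we thus have w.h.p.\ $L_n\le\ell^*-1$ at all points of $\Theta_n$ outside the compact set
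\[
\mathcal K=\{\be:\ |\xi|\le1/x_0,\ B^{-1}\le\tau\le B,\ |\nu|\le B,\ \xi\ge-\tau/2\}.
\]

\paragraph{The compact set.}
On its support the density equals $\tau e^{\gamma\nu}\exp\{-(1+\gamma)y_\be-e^{-y_\be}\}$, and $|y_\be|\to\infty$ at the endpoint. Since $1+\gamma\ge1/2$ on $\mathcal K$, the density is bounded and jointly continuous on $\mathcal K\times\R$.

For $\be\in\mathcal K$ with $\be\ne\be_0$, Jensen's inequality gives $\E\ell_\be(h(G))<\ell^*$. By monotone convergence there are a compact neighbourhood $N$ of $\be$ in $\mathcal K$ and a constant $B'$ such that the bounded continuous function
\[
f_N(y)=\max\Big\{-B',\ \sup_{\be'\in N}\ell_{\be'}(h(y))\Big\}
\]
satisfies $\E f_N(G)<\ell^*$. Finitely many such $N$ cover the part of $\mathcal K$ outside the image of $\Ball_\varepsilon$. On each of them $L_n\le\Pk f_N(Y)$, and Lemma \ref{lem:data}(a) yields \eqref{eq:global}. \qed

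\subsection{Proof of Corollary \ref{cor:mle}}

Take $r_n=k^{-1/2}\log k$. Since $\bS_n(\bt_0)=O_\Prob(k^{-1/2})$, Theorem \ref{th:bounds} shows that w.h.p.\ $L_n<L_n(\bt_0)$ on $\Theta_n\setminus\Ball_{r_n}$. By Theorem \ref{th:exp}(a), $L_n$ is w.h.p.\ smooth and strictly concave on $\Ball_{2r_n}$. So it has a unique maximizer, which lies in $\Ball_{r_n}$ and satisfies
\[
0=\bS_n(\widehat\bt_n)=\bS_n(\bt_0)-(\bI+o_\Prob(1))(\widehat\bt_n-\bt_0).
\]
Theorem \ref{th:exp}(c) gives the limit law. \qed

\subsection{Proof of Theorem \ref{th:post}}

The posterior density of $\bu=\sqrt k(\bt-\bt_0)$ is proportional to
\[
g_n(\bu)=e^{k\{L_n(\bt)-L_n(\bt_0)\}}\,\pi_n(\bt)/\pi_n(\bt_0),
\]
taken to be zero outside $\Theta_n$. Put $g_n^*(\bu)=\exp(\bu^\top\bz_n-\bu^\top\bI\bu/2)$. By Theorem \ref{th:exp}(b) and Condition \ref{cond:prior}, $g_n/g_n^*\to1$ in probability, uniformly on bounded sets.

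The proof of Theorem \ref{th:bounds} allows $\varepsilon$ to be as small as we like. So we may assume that w.h.p.\ $\pi_n\le2\pi_n(\bt_0)$ on $\Ball_\varepsilon$. For $\|\bu\|<\varepsilon\sqrt k$, \eqref{eq:local} then gives
\[
g_n(\bu)\le2\exp\big(\bu^\top\bz_n-c_1\|\bu\|^2\big)\le2\exp\big(\|\bz_n\|^2/(2c_1)-c_1\|\bu\|^2/2\big).
\]
By \eqref{eq:global} and Condition \ref{cond:prior}, the integral of $g_n$ over the remaining $\bu$ is w.h.p.\ at most $k^{3/2}e^{-c_2k}e^{c_2k/4}\le e^{-c_2k/2}$. Thus, w.h.p.\ and for all $R>0$,
\begin{equation}\label{eq:tail}
\int_{\|\bu\|>R}g_n\le Ce^{\|\bz_n\|^2/(2c_1)}e^{-c_1R^2/4}+e^{-c_2k/2}.
\end{equation}

Since $\bz_n=O_\Prob(1)$, it follows that $\int|g_n-g_n^*|=o_\Prob(1)$. Moreover, $\int g_n^*\ge(2\pi)^{3/2}(\det\bI)^{-1/2}$. Normalizing the two functions proves the Bernstein--von Mises statement. Dividing \eqref{eq:tail}, with $R=C_n=o(\sqrt k)$, by $\int g_n$ proves the contraction statement with $c=c_1/4$.

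Finally, let $\lambda_0=0$ and let $\Phi$ be the standard normal distribution function. For $j=1,2,3$, the Bernstein--von Mises statement gives
\[
\varPi_n(u_j\le0)=\Phi\Big(-(\bI^{-1}\bz_n)_j\big/\sqrt{(\bI^{-1})_{jj}}\Big)+o_\Prob(1).
\]
By Theorem \ref{th:exp}(c), this converges in law to the uniform distribution on $(0,1)$. The $j$th credible interval contains the true value if this quantity lies in $(\alpha/2,1-\alpha/2)$, and misses it if the quantity lies outside $[\alpha/2,1-\alpha/2]$. The coverage therefore tends to $1-\alpha$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item B\"ucher, A. and Segers, J. (2017). On the maximum likelihood estimator for the generalized extreme-value distribution. \emph{Extremes} 20, 839--872.
\item B\"ucher, A. and Segers, J. (2018). Maximum likelihood estimation for the Fr\'echet distribution based on block maxima extracted from a time series. \emph{Bernoulli} 24, 1427--1462.
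\item Carl, D. L., Padoan, S. A. and Rizzelli, S. (2025). Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448.
\item de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\item Dombry, C. (2015). Existence and consistency of the maximum likelihood estimators for the extreme value index within the block maxima framework. \emph{Bernoulli} 21, 420--436.
\item Dombry, C. and Ferreira, A. (2019). Maximum likelihood estimators based on the block maxima method. \emph{Bernoulli} 25, 1690--1723.
\item Drees, H. (1998). On smooth statistical tail functionals. \emph{Scand. J. Statist.} 25, 187--210.
\item Ferreira, A. and de Haan, L. (2015). On the block maxima method in extreme value theory: PWM estimators. \emph{Ann. Statist.} 43, 276--298.
\item Grimshaw, S. D. (1993). Computing maximum likelihood estimates for the generalized Pareto distribution. \emph{Technometrics} 35, 185--191.
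\item Lehmann, E. L. and Casella, G. (1998). \emph{Theory of Point Estimation}, 2nd ed. Springer.
\item Padoan, S. A. and Rizzelli, S. (2024). Empirical Bayes inference for the block maxima method. \emph{Bernoulli} 30; arXiv:2204.04981.
\item Reverbel, M. and Segers, J. (2026). Unrestricted conditional maximum likelihood estimation for a Fr\'echet regression model. arXiv:2609.14607.
\item Volkonskii, V. A. and Rozanov, Yu. A. (1959). Some limit theorems for random functions. I. \emph{Theory Probab. Appl.} 4, 178--197.
\item Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} 20, 595--601.
\item Zhang, L. and Shaby, B. A. (2021). Asymptotic posterior normality of the generalized extreme value distribution. arXiv:2103.05747.
\item Zhang, L. and Shaby, B. A. (2022). Uniqueness and global optimality of the maximum likelihood estimator for the generalized extreme value distribution. \emph{Biometrika} 109; arXiv:2008.06400.
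\end{list}

\end{document}
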